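# A tropical basis for the Cox ideal of every smooth cubic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Shaw and Sturmfels conjectured that the 270 trinomials in the Cox ideal of a smooth cubic surface form a tropical basis. Görlach, Ren and Sommars refuted this for generic complex surfaces by exhibiting one tropical defect. We solve the problem for every smooth cubic surface over every algebraically closed valued field. The trinomials together with 45 explicit cubics always form a tropical basis. We determine all tropical defects of the trinomials and characterize the surfaces that have none. Over the Puiseux series, the conjecture is true for one of the two generic types of tropical cubic surface and false for the other.

## 1. Introduction

Let $K$ be an algebraically closed field of any characteristic, with a possibly trivial valuation $\nu:K^*\to\mathbb R$. Let $X$ be a smooth cubic surface over $K$, and let $X^\circ$ be the complement of its 27 lines. For each line $L$ choose a section $x_L$ with divisor $L$. These sections generate the $\operatorname{Pic}(X)$-graded ring $\operatorname{Cox}(X)$ [BP]. Let $I_X$ be their ideal of relations.

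For $w\in\mathbb R^{27}$ and a monomial $m=\prod x_L^{n_L}$, put $w\cdot m=\sum n_Lw_L$. The *weight* of a term $cm$ is $\nu(c)+w\cdot m$. The set $\operatorname{Trop}(f)$ consists of those $w$ for which the least weight of a term of $f$ occurs at least twice. Put $\operatorname{Trop}(I_X)=\bigcap_{f\in I_X}\operatorname{Trop}(f)$. This set is invariant under translation by
$$\operatorname{Lin}=\{(D\cdot L)_L: D\in \operatorname{Pic}(X)\otimes\mathbb R\},$$
and its quotient by $\operatorname{Lin}$ is the two-dimensional tropicalization of $X^\circ$. A finite subset of $I_X$ is a *tropical basis* if it generates $I_X$ after the variables are inverted and its tropical hypersurfaces intersect in $\operatorname{Trop}(I_X)$.

The surface has 27 pencils of conics, each with five reducible members $L+L'$. Any three of the five products $x_Lx_{L'}$ satisfy a linear relation with nonzero coefficients. These relations are the **270 trinomials**. Let $\mathcal P$ be the intersection of their tropical hypersurfaces. The points of $\mathcal P\setminus\operatorname{Trop}(I_X)$ are the *tropical defects*.

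### Previous results

Ren, Shaw and Sturmfels [RShS] found the two generic types of tropical cubic surface, building on [HKT, RSaS]. Their direct computation of $\operatorname{Trop}(I_X)$ over $\mathbb Q(t)$ did not terminate. They conjectured that the trinomials form a tropical basis [RShS, Conjecture 5.3].

Görlach, Ren and Sommars [GRS, Theorem 3.3] disproved this for generic $X$ over $\mathbb C$ with the trivial valuation. Their proof is a computer verification of one defect. To my knowledge this is the best previous result on the conjecture. It does not say which polynomials are missing, what the set of defects is, or what happens for other surfaces and valuations.

In related work, Cueto and Deopurkar [CD] describe anticanonical tropicalizations of cubic surfaces without Eckardt points. Corey [Co] computes the tropicalization of a different ideal in the same 27 variables, that of the Cayley plane, and shows that its 27 quadrics are not a tropical basis.

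### New results

A *trio* is a set $T=\{L_1,L_2,L_3\}$ of three coplanar lines. There are 45 trios. A *marking* presents $X$ as the blow-up of six ordered points of $\mathbb P^2$. Given a marking, $H$ denotes the class of a line in $\mathbb P^2$, and we use the classical names $E_i,F_{ij},G_i$ both for the 27 lines and for their variables.

For each trio $T$, choose any marking in which $T=\{F_{12},F_{34},F_{56}\}$. The equations of the four plane lines $12$, $34$, $56$, $13$ satisfy a linear relation, unique up to scale:
$$f_T=c_1E_1E_2F_{12}+c_2E_3E_4F_{34}+c_3E_5E_6F_{56}+c_0E_1E_3F_{13}\in I_X. \tag{1}$$
We have $c_1c_2c_3\ne0$, because the line $13$ is not concurrent with any two of the other three.

The *vertices* of $T$ are the points $P_{ij}=L_i\cap L_j$. A line of $X$ through a point lies in the tangent plane at that point, so no line outside $T$ contains a vertex. Let $\mathcal M_T$ be the group of Laurent monomials of $\operatorname{Pic}$-degree zero in the 24 variables outside $T$. Its elements are rational functions on $X$ that are regular and nonzero at the vertices.

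**Definition.** The trio $T$ is *tropically Eckardt* if
$$\nu(m(P_{12}))=\nu(m(P_{13}))=\nu(m(P_{23}))\qquad\text{for all }m\in\mathcal M_T.$$
Let $\mathcal E$ be the set of tropically Eckardt trios.

**Theorem A.** *Let $X$ be any smooth cubic surface over $K$.*

1. *The 270 trinomials and the 45 cubics $f_T$ form a tropical basis of $I_X$. The cubics with $T\notin\mathcal E$ may be omitted.*
2. *For $T\in\mathcal E$ let $\Sigma_T$ be the polyhedron of Lemma 2, which has dimension three modulo $\operatorname{Lin}$. Then*
$$\mathcal P=\operatorname{Trop}(I_X)\cup\bigcup_{T\in\mathcal E}\Sigma_T,\qquad 
\mathcal P\setminus\operatorname{Trop}(I_X)=\bigcup_{T\in\mathcal E}\bigl(\Sigma_T\setminus\operatorname{Trop}(f_T)\bigr).$$
3. *The trinomials alone form a tropical basis if and only if $\mathcal E=\emptyset$. If $\mathcal E\neq\emptyset$, no tropical basis consists of polynomials of degree at most two, so the degree in part 1 is optimal.*

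Write $\varepsilon_L$ for the standard basis vectors of $\mathbb R^{27}$.

**Corollary B.** *If $\nu$ is trivial, then for every smooth cubic surface*
$$\mathcal P=\operatorname{Lin}+\bigcup_T\operatorname{cone}(\varepsilon_L:L\in T),$$
*and the least degree of a tropical basis is three.*

The defect in [GRS] equals $\varepsilon_{E_1}+\varepsilon_{F_{13}}+\varepsilon_{G_3}+(G_3\cdot L)_L$, so it lies on the central ray of one of these 45 cones. The same cones occur in the tropical universal family of [RSaS, §6].

The criterion $\mathcal E=\emptyset$ can be read off from the tropical moduli of $X$. For this, assume that the residue characteristic is zero. We use two known facts.

First, $X$ is the blow-up of six points $(1:d_i:d_i^3)$. The rules $d(H)=0$ and $d(E_i)=d_i$ define a linear function $d$ on the $E_6$ root lattice $K_X^\perp$. This presentation is $W(E_6)$-equivariant, so the same function $d$ describes $X$ in every marking ([CGL, Theorem 3.1], [CD, §2.2]). Put $n_X(\beta)=\nu(d(\beta))$ for each root $\beta$.

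Second, for a function $n$ on the roots with $n(-\beta)=n(\beta)$, put
$$Y(n)=\Bigl(\sum_{\beta\in\Theta/\pm}n(\beta)\Bigr)_\Theta\in\mathbb R^{40}/\mathbb R\mathbf 1,$$
where $\Theta$ runs over the 40 subsystems of type $A_2^3$. The point $Y(n_X)$ lies in the *Naruki fan* ([HKT], [RSaS, §6], [RShS, §3]). This means that $Y(n_X)=Y(n)$ for a function $n$ of one of the following two forms.

* **(a)** $n=\sum_{i=1}^4h_i\mathbf 1_{\pm\alpha_i}$, where the roots $\alpha_i$ are mutually orthogonal and $h_i\ge0$.
* **(b)** $n=\sum_{i=1}^3(\theta_i\mathbf 1_{\Theta_i}+h_i\mathbf 1_{\pm\alpha_i})$, where the $\Theta_i$ are mutually orthogonal $A_2$ subsystems, $\alpha_i\in\Theta_i$, $\theta_i,h_i\ge0$, and $\sum\theta_i>0$.

**Theorem C.** *In case (a), the 270 trinomials are never a tropical basis. In case (b), they are a tropical basis if and only if $h_1,h_2,h_3$ are pairwise distinct.*

General points of (a) and (b) give the two generic types of [RShS, Theorem 1.1]. So the conjecture holds for exactly one of these types. For example, it holds over $\mathbb C\{\!\{\tau\}\!\}$ for
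$$d=(1,\ 1+\tau^2,\ 1+\tau,\ 2,\ 2+\tau^2,\ 3).$$
Here $n_X$ itself has form (b), with $\theta=(1,0,0)$ and $h=(1,2,0)$.

The proof gives two further results.

**Theorem D.**

1. *For every smooth del Pezzo surface of degree four over $K$, the 40 trinomials of its ten conic pencils form a tropical basis of its Cox ideal.*
2. *Let $X$ be a smooth del Pezzo surface of degree three or four, and extend $K$ so that $\nu$ is surjective. Then every nonempty initial degeneration of $X^\circ$ is isomorphic to an open subscheme of the affine plane. In particular, it is smooth and irreducible.*

The idea of the proof is as follows. A point $w\in\mathcal P$ gives an integral structure to every contraction $X\to\mathbb P^1\times\mathbb P^1$, and hence a 2-form that is well defined up to a unit. We choose the contraction whose form is largest. Its Gauss valuation then agrees with $w$ in all coordinates but at most one. Comparing models through a top-degree form is in the spirit of the weight functions of [MN].

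The proofs use no computer calculation, and only Theorem C uses the two facts quoted above. For standard facts on del Pezzo surfaces see [Ma], and for tropical geometry see [MS].

## 2. Trios

Order a trio as $(L_1,L_2,L_3)$. Call a marking *adapted* if $(L_1,L_2,L_3)=(F_{12},F_{34},F_{56})$. For an adapted marking put
$$y=\frac{E_1F_{15}}{E_2F_{25}}\in\mathcal M_T .$$

**Lemma 1.** *The equality $\nu(m(P_{12}))=\nu(m(P_{13}))$ holds for all $m\in\mathcal M_T$ if and only if it holds for $m=y$ in every adapted marking.*

*Proof.* Let $A,B\notin T$ be skew lines meeting $L_1$. We first find an adapted marking with $(A,B)=(E_1,E_2)$.

Any two skew lines are $E_1,E_2$ in some marking. Their common transversals are $F_{12},G_3,\dots,G_6$. The permutations of $3,\dots,6$ and the Cremona transformation at $3,4,5$ fix $E_1,E_2$ and together act transitively on these transversals. So we may assume $L_1=F_{12}$. Since $E_1,E_2\notin T$, a permutation of $3,\dots,6$ now makes the marking adapted. In this marking, $y|_{L_1}$ has divisor $[A\cap L_1]-[B\cap L_1]$.

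For $m\in\mathcal M_T$, the divisor of $m|_{L_1}$ is $\sum n_A[A\cap L_1]$ with $\sum n_A=0$. Here $A$ runs over the eight lines outside $T$ that meet $L_1$. These lines form four pairs, and lines in different pairs are skew. Hence $m|_{L_1}$ is a constant times a product of functions $y|_{L_1}$ and their inverses. ∎

For $T\in\mathcal E$ define
$$V_T=\{w: w\cdot m=\nu(m(P_{12}))\text{ for all }m\in\mathcal M_T\},\qquad \Sigma_T=V_T\cap\mathcal P .$$
Fix $w^0\in V_T$. The lines outside $T$ span $\operatorname{Pic}(X)$. Therefore, modulo $\operatorname{Lin}$, the points of $V_T$ can be written uniquely as $w^0+\sum z_i\varepsilon_{L_i}$ with $z\in\mathbb R^3$.

**Lemma 2.** *In these coordinates, $\Sigma_T$ is defined by finitely many inequalities of the forms $z_i\ge\mathrm{const}$ and $z_i+z_j\ge\mathrm{const}$. It has dimension three modulo $\operatorname{Lin}$ and is not contained in $\operatorname{Trop}(f_T)$.*

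*Proof.* Take $w\in V_T$. Suppose a trinomial involves no variable of $T$. Up to a common constant, the weights of its terms are the valuations of their values at $P_{12}$. So $w$ lies on its tropical hypersurface.

The reducible conics residual to a line $N$ consist of the lines meeting $N$. If $N\notin T$, exactly one line of $T$ meets $N$. If $N\in T$, the other two lines of $T$ form one such conic. So in each remaining trinomial exactly one term involves variables of $T$, and it involves one or two of them.

This term vanishes at a vertex of $T$, where the other two terms therefore cancel. Since $T\in\mathcal E$, those two terms have equal weight on $V_T$. The trinomial thus imposes a single condition: the weight of the distinguished term is at least their common weight. This is an inequality of the stated form.

Hence $\Sigma_T$ contains a translate of the positive orthant. The terms of $f_T$ have weights $z_i+\mathrm{const}$ for $i=1,2,3$, together with a constant weight if $c_0\ne0$. These weights are distinct at a general point. ∎

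## 3. Optimal frames

In Sections 3–5, $X$ has degree three or four, and $r=5$ or $r=4$ respectively. Each conic pencil has $r$ reducible members. In degree four, $I_X$, $X^\circ$ and $\mathcal P$ are defined in the same way as for cubics.

Fix $w\in\mathcal P$. Extending the valued field changes none of the tropical sets under discussion (see [MS, Theorem 3.2.4]), so assume that $\nu$ is surjective. After rescaling the sections $x_L$, **we assume $w=0$**. Let $\mathcal O$ be the valuation ring, $\mathfrak m$ its maximal ideal, and $k$ its residue field.

For a conic class $C$, let $\Lambda_C\subset H^0(X,C)$ be the $\mathcal O$-span of the $r$ monomials of degree $C$. We call these monomials its *generators*.

**Lemma 3.** *Two of the generators form a basis of $\Lambda_C$, and no generator lies in $\mathfrak m\Lambda_C$.*

*Proof.* A finitely generated torsion-free $\mathcal O$-module is free. So $\Lambda_C$ is free of rank two, and by Nakayama's lemma two generators $y_1,y_2$ form a basis. Any other generator is $y_3=\alpha y_1+\beta y_2$ with $\alpha,\beta\in\mathcal O$. This relation is one of the trinomials, so $\min(0,\nu(\alpha),\nu(\beta))$ occurs twice. Thus $\alpha$ or $\beta$ is a unit. ∎

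### Frames

A *frame* is a pair $\mathcal F=(C,C')$ of conic classes with $C\cdot C'=1$. Choose bases $s_0,s_1$ of $\Lambda_C$ and $t_0,t_1$ of $\Lambda_{C'}$. They present $X$ as the blow-up of $\mathbb P^1\times\mathbb P^1$ at points $p_1,\dots,p_r$, no two on a ruling. Let $e_1,\dots,e_r$ be the exceptional lines. Then
$$\operatorname{Cox}(X)[x_{e_1}^{-1},\dots,x_{e_r}^{-1}]=K[s,t][x_{e_1}^{\pm1},\dots,x_{e_r}^{\pm1}].$$
Setting all $x_{e_i}=1$ gives a homomorphism $\Phi:\operatorname{Cox}(X)\to K[s,t]$. Put $\varphi_L=\Phi(x_L)$. The lines and their forms are as follows.

| Line | Class | $\varphi_L$ | Bidegree |
|---|---|---|---|
| $e_i$ | $e_i$ | $1$ | $(0,0)$ |
| $A_i$ | $C-e_i$ | $a_i$ | $(1,0)$ |
| $B_i$ | $C'-e_i$ | $b_i$ | $(0,1)$ |
| $Q_{ijl}$ | $C+C'-e_i-e_j-e_l$ | $q_{ijl}$ | $(1,1)$ |
| $M$ (if $r=5$) | $2C+C'-\sum e_i$ | $\varphi_M$ | $(2,1)$ |
| $M'$ (if $r=5$) | $C+2C'-\sum e_i$ | $\varphi_{M'}$ | $(1,2)$ |

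A line $L$ is of *type $Q$* exactly when $L\cdot C=L\cdot C'=1$.

The *Gauss valuation* of a polynomial is the least valuation of its coefficients. A polynomial is *primitive* if its Gauss valuation is zero. A bar denotes reduction modulo $\mathfrak m$, and $\sim$ denotes equality up to a factor in $k^*$.

Let $\delta_L$ be the Gauss valuation of $\varphi_L$. It does not depend on the chosen bases. The $\varphi_L$ satisfy all relations in $I_X$, and the Gauss valuation is a valuation, so
$$\delta=(\delta_L)_L\in\operatorname{Trop}(I_X). \tag{2}$$

The forms $a_i=x_{A_i}x_{e_i}$ are the generators of $\Lambda_C$. By Lemma 3 they are primitive, and their reductions span a two-dimensional space. The same holds for the $b_i$.

For $i\ne j$, the class $C_{ij}=C+C'-e_i-e_j$ is a conic class. Its reducible members are $A_i+B_j$, $A_j+B_i$, and $Q_{ijl}+e_l$ for $l\ne i,j$. So the lattice $\Lambda_{ij}=\Phi(\Lambda_{C_{ij}})$ has generators
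$$a_ib_j,\qquad a_jb_i,\qquad q_{ijl}\quad(l\ne i,j).$$
Both $(C,C_{ij})$ and $(C_{ij},C')$ are frames. The exceptional lines of the first are $A_i$, $A_j$ and the $e_l$ with $l\ne i,j$.

This description also shows that the trinomials generate $I_X$ once the variables are inverted. Choose the $s_i$ and $t_i$ among the generators. The trinomials of degrees $C$, $C'$, $C_{ij}$, and (if $r=5$) $M+e_5$ and $M'+e_5$, successively express every variable as a polynomial in $s,t$ and the $x_{e_i}^{\pm1}$. The elements $s_0,s_1,t_0,t_1,x_{e_1},\dots,x_{e_r}$ are algebraically independent, so there are no further relations.

### The 2-form of a frame

Define
$$\Omega_{\mathcal F}=\frac{s_0^2t_0^2}{x_{e_1}\cdots x_{e_r}}\;\mathrm d\Bigl(\frac{s_1}{s_0}\Bigr)\wedge \mathrm d\Bigl(\frac{t_1}{t_0}\Bigr).$$
The wedge product has divisor $\sum e_i-2\operatorname{div}(s_0)-2\operatorname{div}(t_0)$. So $\Omega_{\mathcal F}$ is a nonzero element of $H^0(X,\omega_X\otimes\mathcal O_X(-K_X))$. This one-dimensional space does not depend on $\mathcal F$.

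A change of lattice bases multiplies $\Omega_{\mathcal F}$ by the two determinants, which are units. The finitely many modules $\mathcal O\,\Omega_{\mathcal F}$ are therefore well defined, and they are totally ordered by inclusion. Call $\mathcal F$ **optimal** if its module is the largest. This notion is symmetric in $C$ and $C'$.

**Lemma 4.** *Let $\mathcal F=(C,C')$ be optimal, and let $i\neq j$.*

1. *Suppose two generators of $\Lambda_{ij}$ are primitive and have linearly independent reductions. Then they form a basis of $\Lambda_{ij}$, and all generators of $\Lambda_{ij}$ are primitive.*
2. *If $\bar b_i\not\sim\bar b_j$, then $(C,C_{ij})$ is optimal and has the same vector $\delta$ as $\mathcal F$. The same holds for $(C_{ij},C')$ if $\bar a_i\not\sim\bar a_j$.*

*Proof.* For $(1,1)$-forms $f=f_0(s)t_0+f_1(s)t_1$ and $g=g_0(s)t_0+g_1(s)t_1$, put $J(f,g)=f_0g_1-f_1g_0$. Define $J'(f,g)$ in the same way with $s$ and $t$ exchanged. We have
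$$J(a_ib_j,a_jb_i)=\det(b_j,b_i)\,a_ia_j. \tag{3}$$

Let $f,g$ be a basis of $\Lambda_{ij}$. By (3) and bilinearity, $J(f,g)=c\,a_ia_j$ for some $c\in K^*$. The corresponding basis of $\Lambda_{C_{ij}}$ is obtained by dividing $f$ and $g$ by $x_{e_i}x_{e_j}$. The chain rule gives
$$\Omega_{(C,C_{ij})}=\frac{s_0^2\,(f/x_{e_i}x_{e_j})^2}{x_{A_i}x_{A_j}\prod_{l\ne i,j}x_{e_l}}\cdot\frac{J(f,g)\,t_0^2}{f^2}\;\mathrm d\Bigl(\frac{s_1}{s_0}\Bigr)\wedge \mathrm d\Bigl(\frac{t_1}{t_0}\Bigr)=c\,\Omega_{\mathcal F}. \tag{4}$$
Optimality implies $c\in\mathcal O$. Hence $J$ of any two elements of $\Lambda_{ij}$ has coefficients in $\mathcal O$. By symmetry, so does $J'$.

*Part 1.* Now let $f,g$ be the two given generators. If $J(\bar f,\bar g)=0$, then $\bar g/\bar f$ depends only on $s$. If $J'(\bar f,\bar g)=0$, it depends only on $t$. It is not constant, so we may assume by symmetry that $J(f,g)$ is primitive.

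Let $h=\alpha f+\beta g\in\Lambda_{ij}$ with $\alpha,\beta\in K$. Both $J(h,g)=\alpha J(f,g)$ and $J(f,h)=\beta J(f,g)$ have coefficients in $\mathcal O$. So $\alpha,\beta\in\mathcal O$, and $f,g$ is a basis. If $h$ is a generator, then $\alpha$ or $\beta$ is a unit by Lemma 3, so $\bar h\ne0$.

*Part 2.* By part 1, $a_ib_j,a_jb_i$ is a basis of $\Lambda_{ij}$. By (3), the constant $c$ in (4) is a unit. So $(C,C_{ij})$ is optimal.

Let $\varphi'_L$ be the form of $L$ in the new frame, written in this basis. In $\operatorname{Cox}(X)$ it equals $x_L$ times a Laurent monomial in the new exceptional variables. Applying $\Phi$ gives
$$\varphi'_L(s_0,s_1,a_ib_j,a_jb_i)=\varphi_L\cdot(\text{a Laurent monomial in }a_i,a_j).$$
The functions $s_1/s_0$ and $\bar a_j\bar b_i/\bar a_i\bar b_j$ are algebraically independent over $k$. So the substitution on the left preserves the Gauss valuation of bihomogeneous forms. Since $a_i$ and $a_j$ are primitive, $\varphi'_L$ and $\varphi_L$ have the same Gauss valuation. ∎

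## 4. A normal form

**Proposition 5.** *There is a frame, with bases $s_0,s_1$ and $t_0,t_1$ chosen among the generators, for which one of the following holds.*

* **(I)** *Every $\varphi_L$ is primitive.*
* **(II)** *$X$ is a cubic surface, and there is a trio $T=\{L_1,L_2,L_3\}$ such that $\varphi_{L_1}=s_1$, $\varphi_{L_2}=t_1$, and $\varphi_{L_3}$ is not primitive. For every $L\notin T$, the form $\varphi_L$ is primitive and reduces to a scalar multiple of a monomial in $s_0,t_0$.*

*Proof.* Take an optimal frame and suppose that (I) fails.

**Step 1: we may assume that $q_{123}$ is not primitive.** Only lines of type $Q$ and the lines $M,M'$ can have $\delta_L\ne0$. Suppose $\delta_M\ne0$. Choose $i,j$ with $\bar b_i\not\sim\bar b_j$ and pass to the frame $(C,C_{ij})$, using Lemma 4(2). Since $M\cdot C=M\cdot C_{ij}=1$, the line $M$ has type $Q$ in this frame. The case of $M'$ is symmetric. Now renumber the points.

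**Step 2: the shape of any optimal frame in which $q_{123}$ is not primitive.** If $\bar p_i\ne\bar p_j$, then $\bar a_i\bar b_j$ and $\bar a_j\bar b_i$ are independent. By Lemma 4(1), $a_ib_j,a_jb_i$ is then a basis of $\Lambda_{ij}$, and every $q_{ijl}$ is primitive. It follows that
$$\bar p_1=\bar p_2=\bar p_3 .$$

Suppose $\bar p_l\ne\bar p_1$, and let $i<j\le3$. The form $q_{ijl}$ is a generator of $\Lambda_{il}$, so it is primitive. The forms $a_ib_j$, $q_{ijl}$ and $q_{123}$ are generators of $\Lambda_{ij}$, and the last is not primitive. By Lemma 4(1), the reductions of the first two are dependent:
$$\bar q_{ijl}\sim\bar a_1\bar b_1. \tag{5}$$
Since $q_{ijl}$ vanishes at $p_l$, we get $\bar a_l\sim\bar a_1$ or $\bar b_l\sim\bar b_1$.

The $\bar a_l$ are not all proportional, and neither are the $\bar b_l$. By the previous paragraph, this requires two different indices $l>3$. Hence $r=5$, and after renumbering,
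$$\bar a_1\sim\bar a_2\sim\bar a_3\sim\bar a_5\not\sim\bar a_4,\qquad 
\bar b_1\sim\bar b_2\sim\bar b_3\sim\bar b_4\not\sim\bar b_5 .$$
In particular, (5) holds for $l=4$ and $l=5$.

For $i\le3$, the form $q_{i45}$ is primitive. It lies in $\Lambda_{i4}=\mathcal Oa_ib_4+\mathcal Oa_4b_i$, so $\bar b_1$ divides its reduction. It also lies in $\Lambda_{i5}=\mathcal Oa_ib_5+\mathcal Oa_5b_i$, so $\bar a_1$ divides its reduction. We have proved the following statement.

> $(\ast)$ Suppose a line $Q$ of type $Q$ in an optimal frame $(C,C')$ has $\delta_Q\neq0$. Then four of the five generators of $\Lambda_C$ reduce to multiples of one form $\sigma$, and four of the five generators of $\Lambda_{C'}$ reduce to multiples of one form $\sigma'$. The form of every other line of type $Q$ is primitive and reduces to a multiple of $\sigma\sigma'$.

**Step 3: the lines $M$ and $M'$.** Since $\bar b_1\not\sim\bar b_5$, the frame $(C,C_{15})$ is optimal and has the same $\delta$. Both $Q_{123}$ and $M$ have type $Q$ in it. So $(\ast)$ applies to this frame and describes the form of $M$, which is $x_Mx_{e_2}x_{e_3}x_{e_4}$.

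Four generators of $\Lambda_C$ reduce to multiples of $\bar a_1$. The four generators $a_5b_1,q_{125},q_{135},q_{145}$ of $\Lambda_{15}$ reduce to multiples of $\bar a_1\bar b_1$. Applying $\Phi$, we conclude that $\varphi_M$ is primitive and
$$\bar\varphi_M\sim\bar a_1^2\bar b_1 .$$
The frame $(C_{14},C')$ shows in the same way that $\varphi_{M'}$ is primitive and $\bar\varphi_{M'}\sim\bar a_1\bar b_1^2$.

Finally, $A_4+B_5+Q_{123}=-K_X$, so these three lines form a trio. Statement (II) holds with
$$(L_1,L_2,L_3)=(A_4,B_5,Q_{123}),\qquad (s_0,s_1)=(a_1,a_4),\qquad (t_0,t_1)=(b_1,b_5).\qquad ∎$$

## 5. Proofs of Theorems A and D and Corollary B

Keep the normalization $w=0$ and the frame of Proposition 5. Let $S\subset K(X)$ be the $\mathcal O$-algebra generated by all Laurent monomials of degree zero in the $x_L$. The initial degeneration of $X^\circ$ at $0$ is $\operatorname{Spec}(S/\mathfrak mS)$.

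If $S/\mathfrak mS\ne0$, then $0\in\operatorname{Trop}(I_X)$. Indeed, otherwise some homogeneous element of $I_X$ has a unique term of least valuation, and dividing by that term gives $1\in\mathfrak mS$.

Put $u=s_1/s_0$, $v=t_1/t_0$, and $\psi_L=\varphi_L(1,u,1,v)$. Each $\psi_L$ is a Laurent monomial of degree zero in the $x_L$, and every such monomial $m$ equals $m(\psi)$. Hence $S=\mathcal O[\psi_L^{\pm1}]$. The functions $u$ and $v$ are among the $\psi_L$.

**Proposition 6.**

1. *In case (I), $\operatorname{Spec}(S/\mathfrak mS)$ is isomorphic to a nonempty open subscheme of $\mathbb A^2_k$.*
2. *In case (II), the same holds provided $0\in\operatorname{Trop}(f_T)$.*
3. *In case (II), $T\in\mathcal E$ and $0\in\Sigma_T$.*

*Proof. Part 1.* Here $S=\mathcal O[u,v][1/\prod\psi_L]$, and the product is primitive.

*Part 2.* For $L\notin T$, the polynomial $\psi_L\in\mathcal O[u,v]$ reduces to a nonzero constant. Renumber $c_1,c_2,c_3$ in (1) to match $L_1,L_2,L_3$. The relation $f_T(\psi)=0$ reads
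$$c_3m_3\psi_{L_3}+h=0,\qquad h=c_0m_0+c_1m_1u+c_2m_2v,$$
where each $m_i$ is a product of polynomials $\psi_L$ with $L\notin T$.

Scale $f_T$ so that $\min(\nu(c_0),\nu(c_1),\nu(c_2))=0$. Then $h$ is primitive, so $\nu(c_3)=-\delta_{L_3}\ne0$. The hypothesis $0\in\operatorname{Trop}(f_T)$ now forces $\nu(c_3)>0$. It also forces
$$\bar h=\gamma_0+\gamma_1u+\gamma_2v$$
to have at least two nonzero coefficients.

Let $Z$ be a new variable, and put
$$R=\mathcal O[u^{\pm1},v^{\pm1},Z^{\pm1}][\psi_L^{-1}:L\notin T],\qquad G=c_3m_3Z+h.$$
The map $Z\mapsto\psi_{L_3}$ gives a surjection $R/(G)\to S$. It becomes an isomorphism after tensoring with $K$, since one can then solve $G=0$ for $Z$. As $G$ and the inverted polynomials are primitive, Gauss's lemma shows that $R/(G)$ has no $\mathcal O$-torsion. So $S=R/(G)$, and
$$S/\mathfrak mS=k[u^{\pm1},v^{\pm1},Z^{\pm1}]/(\gamma_0+\gamma_1u+\gamma_2v).$$
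The spectrum of this ring is the product of $\mathbb G_m$ with a nonempty open subset of a line.

*Part 3.* The vertex $P_{12}$ is the point $u=v=0$. Each $\psi_L$ with $L\notin T$ takes a unit value there. Thus
$$\nu(m(P_{12}))=0\qquad\text{for all }m\in\mathcal M_T. \tag{6}$$

Take any marking adapted to $(L_1,L_2,L_3)$. The pencil $H-E_5$ gives a trinomial
$$\alpha E_1F_{15}+\beta E_2F_{25}+\gamma E_6F_{56}.$$
Its tropical hypersurface contains $0$, and by (2) it contains $\delta$. The vector $\delta$ is a nonzero multiple of $\varepsilon_{F_{56}}$. If $\nu(\alpha)\ne\nu(\beta)$, the last term would have weight $\min(\nu(\alpha),\nu(\beta))$ at both points, which is impossible. So $\nu(\alpha)=\nu(\beta)$.

Since $P_{13}$ lies on $F_{56}$, the value $y(P_{13})=-\beta/\alpha$ is a unit. By (6) and Lemma 1, $\nu(m(P_{13}))=0$ for all $m\in\mathcal M_T$. Exchanging $L_1$ and $L_2$ gives the same conclusion for $P_{23}$. Hence $T\in\mathcal E$, and $0\in V_T\cap\mathcal P=\Sigma_T$. ∎

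**Proof of Theorem A.** Let $w\in\mathcal P\setminus\operatorname{Trop}(I_X)$, and normalize it to $0$. By Proposition 6(1), we are in case (II). By Proposition 6(2) and 6(3), we have $T\in\mathcal E$ and $w\in\Sigma_T\setminus\operatorname{Trop}(f_T)$. Conversely, every point of such a set is a defect, because $\Sigma_T\subset\mathcal P$ and $f_T\in I_X$. This proves part 2. Part 1 follows, since we saw in Section 3 that the trinomials generate the ideal after the variables are inverted.

By Lemma 2, each $T\in\mathcal E$ contributes a defect. This proves the first assertion of part 3.

For the second assertion, it suffices to show that $\mathcal P\subset\operatorname{Trop}(f)$ for every nonzero $f\in I_X$ of degree at most two. Distinct $\operatorname{Pic}$-homogeneous components of $f$ share no monomials, so we may assume that $f$ is homogeneous. The classes $0$, $L$, and $L+L'$ with $L\cdot L'\le0$ each contain only one monomial. So the degree of $f$ is a conic class $C$.

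Normalize a given point of $\mathcal P$ to $0$. If $f$ had a unique coefficient of least valuation, the corresponding generator would lie in $\mathfrak m\Lambda_C$. This contradicts Lemma 3. ∎

**Proof of Theorem D.** In degree four only case (I) occurs, so $\mathcal P=\operatorname{Trop}(I_X)$. This gives part 1. For a cubic surface, every point of $\operatorname{Trop}(I_X)$ lies in $\mathcal P$ and in all $\operatorname{Trop}(f_T)$. So in both degrees, part 2 follows from Proposition 6(1) and 6(2). ∎

**Proof of Corollary B.** If $\nu$ is trivial, every trio lies in $\mathcal E$. In Lemma 2 we may take $w^0=0$, and then all the constants vanish. Hence $\Sigma_T=\operatorname{Lin}+\operatorname{cone}(\varepsilon_L:L\in T)$.

By Theorem A, it remains to show that these sets cover $\operatorname{Trop}(I_X)$. Every $w\in\operatorname{Trop}(I_X)$ comes from a point of $X^\circ$ over a valued extension of $K$. This point extends to a point of $X$ over the valuation ring. Trivializing the line bundles along it gives a representative of $w$ modulo $\operatorname{Lin}$ that is nonnegative. It is positive only on the lines through the reduction of the point, and those lines belong to one trio. ∎

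## 6. Proof of Theorem C

By Theorem A(3), we must decide when $\mathcal E$ is empty.

### A linear criterion

For an ordered trio $T$, let $R_T$ be the set of roots $\beta$ for which $(\beta\cdot L_1,\beta\cdot L_2,\beta\cdot L_3)$ is a cyclic shift of $(1,-1,0)$. Put
$$\rho_T(n)=\sum_{\beta\in R_T}n(\beta)\,\beta .$$
Reordering $T$ changes $\rho_T(n)$ at most by a sign. Let $T^\perp\subset\operatorname{Pic}(X)\otimes\mathbb R$ be the four-dimensional space orthogonal to the three lines of $T$.

**Lemma 7.** *Suppose $Y(n)=Y(n_X)$. Then $T\in\mathcal E$ if and only if $\rho_T(n)$ is orthogonal to $T^\perp$.*

*Proof.* Take an adapted marking, with plane points $\pi_i=(1,d_i,d_i^3)$. Write $d_{ijl}=d_i+d_j+d_l$. The determinant of three of the points is
$$[ijl]=\pm(d_i-d_j)(d_i-d_l)(d_j-d_l)\,d_{ijl}.$$
At the point $\xi_1\pi_1+\xi_2\pi_2$ of $L_1$, the function $y$ is a constant times $\xi_2/\xi_1$. This ratio is $-[134]/[234]$ at $P_{12}$ and $-[156]/[256]$ at $P_{13}$. Therefore
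$$\frac{y(P_{12})}{y(P_{13})}=\frac{[134][256]}{[234][156]}
=\pm\frac{(d_1-d_3)(d_1-d_4)(d_2-d_5)(d_2-d_6)\,d_{134}\,d_{256}}{(d_2-d_3)(d_2-d_4)(d_1-d_5)(d_1-d_6)\,d_{234}\,d_{156}}. \tag{7}$$

Exactly twelve roots of $R_T$ are not orthogonal to $E_1-E_2$. The six roots
$$E_1-E_3,\quad E_1-E_4,\quad E_5-E_2,\quad E_6-E_2,\quad E_1+E_3+E_4-H,\quad H-E_2-E_5-E_6$$
have intersection number $-1$ with $E_1-E_2$. The six obtained by exchanging the indices $1$ and $2$ have intersection number $+1$. So the valuation of (7) is $-\rho_T(n_X)\cdot(E_1-E_2)$.

Let $\Theta$ be the $A_2^3$ subsystem whose roots are, up to sign:

* the differences $E_i-E_j$ within $\{1,3,4\}$ and within $\{2,5,6\}$;
* the roots $H-E_1-E_3-E_4$, $H-E_2-E_5-E_6$ and $2H-\sum E_i$.

Let $\Theta'$ be obtained by exchanging $1$ and $2$. Cancelling their common roots gives
$$-\rho_T(n)\cdot(E_1-E_2)=Y(n)_\Theta-Y(n)_{\Theta'},$$
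and likewise for $n_X$. So we may replace $n_X$ by $n$.

By Lemma 1, $T\in\mathcal E$ if and only if $\rho_T(n)\cdot(E_1-E_2)=0$ for all orderings of $T$ and all adapted markings. By the proof of that lemma, the classes $E_1-E_2$ that occur are the differences $A-B$ of skew lines outside $T$ meeting the same line of $T$. These differences lie in $T^\perp$. They span it, since in a fixed adapted marking they include $E_1-E_2$, $E_3-E_4$, $E_5-E_6$ and $E_1-G_1$. ∎

### Case (a)

Up to signs and the Weyl group, four mutually orthogonal roots are
$$E_1-E_2,\quad E_3-E_4,\quad E_5-E_6,\quad 2H-\textstyle\sum E_i .$$
All four are orthogonal to $T=\{F_{12},F_{34},F_{56}\}$. Hence $\rho_T(n)=0$ and $T\in\mathcal E$.

### Case (b)

Project the lines orthogonally to $K_X^\perp\otimes\mathbb R$, and let $\langle\ ,\ \rangle$ be the negative of the intersection form. Lemma 7 says that $T\in\mathcal E$ exactly when $\rho_T(n)$ lies in the plane spanned by the projections of the lines of $T$.

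We use the standard decomposition of the 27 weights of $E_6$ under $A_2^3$:
$$27=(3,\bar3,1)+(1,3,\bar3)+(\bar3,1,3).$$
The planes of $\Theta_1,\Theta_2,\Theta_3$ contain vectors $\lambda_i,\mu_i,\kappa_i$ respectively, indexed by $i\in\mathbb Z/3$. Each of these three triples sums to zero. Its vectors have squared length $2/3$ and mutual products $-1/3$, and their differences are the roots of the corresponding factor.

The lines project to the vectors
$$\lambda_i-\mu_j,\qquad\mu_j-\kappa_l,\qquad\kappa_l-\lambda_i .$$
The trios are the triples with sum zero, and they are of two kinds. Since $n$ is supported on $\Theta=\Theta_1\cup\Theta_2\cup\Theta_3$, only $R_T\cap\Theta$ contributes to $\rho_T(n)$.

*The 27 trios with one line from each family.* After renumbering, $T=\{\lambda_1-\mu_1,\ \mu_1-\kappa_1,\ \kappa_1-\lambda_1\}$. Up to a common sign, $R_T\cap\Theta$ consists of
$$\lambda_1-\lambda_i,\qquad\mu_1-\mu_i,\qquad\kappa_1-\kappa_i\qquad(i=2,3).$$
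The vector $\eta=\lambda_1+\mu_1+\kappa_1$ lies in $T^\perp$ and has product $1$ with each of these six roots. Hence $|\langle\rho_T(n),\eta\rangle|\ge2\sum\theta_i>0$, and $T\notin\mathcal E$.

*The 18 trios inside one family.* By symmetry, consider the first family. Its six trios correspond to the bijections between the $\lambda_i$ and the $\mu_j$. Renumber the $\mu_j$ so that $T=\{\lambda_i-\mu_i:i\in\mathbb Z/3\}$. Up to a common sign, $R_T\cap\Theta$ consists of
$$\lambda_i-\lambda_{i+1},\qquad-(\mu_i-\mu_{i+1})\qquad(i\in\mathbb Z/3).$$
The contributions of $\theta_1$ and of $\theta_2$ each sum to zero. Write $\alpha_1=\pm(\lambda_i-\lambda_{i+1})$ and $\alpha_2=\pm(\mu_j-\mu_{j+1})$. Then
$$\pm\rho_T(n)=h_1(\lambda_i-\lambda_{i+1})-h_2(\mu_j-\mu_{j+1}).$$
This vector lies in the span of $T$ if and only if
$$h_1(\lambda_i-\lambda_{i+1})=h_2(\lambda_j-\lambda_{j+1}).$$
Comparing lengths shows that this requires $h_1=h_2$. Conversely, if $h_1=h_2$, the equality holds for any bijection that makes $i=j$.

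So the first family contains a tropically Eckardt trio exactly when $h_1=h_2$. The other two families give the conditions $h_2=h_3$ and $h_3=h_1$. Therefore $\mathcal E=\emptyset$ if and only if $h_1,h_2,h_3$ are pairwise distinct. ∎
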